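\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Conditional distributions of max-infinitely divisible processes given an arbitrary set of observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the prediction problem for a max-infinitely divisible process observed on a set $K$. Dombry and Eyi-Minko expressed the conditional distribution as a mixture over hitting scenarios when $K$ is finite, the paths are continuous and the margins have no atoms. Their weights are abstract Radon--Nikodym derivatives. We remove the three assumptions. For finite $K$, we also compute the weights for every exponent measure: given the observations, the underlying point process is a Poisson process with an explicit intensity, conditioned on a covering event of positive probability. For arbitrary $K$, the extremal functions remain conditionally independent, we identify their laws, and the law of the hitting scenario is a limit of our product formulas. This limit need not be discrete. It has no atom for the Brown--Resnick process observed on an interval, unless there is a single extremal function. For this process we determine the conditional distribution exactly.
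\end{abstract}

\section{Introduction}
\subsection{Motivations}

Max-stable random fields are the limits of normalized pointwise maxima of independent copies of a field, and max-infinitely divisible (max-i.d.) fields play the same role for triangular arrays. They are the standard models for spatial extremes. When such a field $\eta=\{\eta(t)\}_{t\in T}$ has been observed on a set $K\subset T$, prediction at other sites requires the conditional distribution of $\eta$ given $\eta_K=\{\eta(t)\}_{t\in K}$.

The early predictors of Davis and Resnick \cite{DR} minimize a distance and do not provide this distribution. Wang and Stoev \cite{WS} computed it for max-linear models and introduced hitting scenarios. The general theory is due to Dombry and Eyi-Minko \cite{DEM}. They write $\eta$ as the maximum of the atoms of a Poisson measure $\Phi$, and assume that
\begin{center}
({\bf A})\quad $K$ is finite, $\eta$ is sample continuous, and $\eta(t)$ has no atom for $t\in K$.
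\end{center}
Each observation is then produced by a single atom of $\Phi$, called extremal. This defines a random partition of $K$, the hitting scenario. Their main theorem has three parts. The conditional law of the scenario is the Radon--Nikodym derivative of one mixture component of the law of $\eta_K$ with respect to the whole law. Given the scenario, the extremal functions are independent. The other atoms form an independent Poisson measure.

The Radon--Nikodym derivative has been evaluated for exponent measures with densities \cite{DEM,DEMR} and, by Oesting and Schlather \cite{OS}, for one-dimensional mixed moving maxima with finitely many shapes. Oesting \cite{O} conditions on finitely many max-linear functionals, and Br\"uck \cite{B} applies the theory to Bayesian survival analysis. For infinite $K$, only the third part seems to be known: see \cite{DEM2} for closed sets, and Last and Molchanov \cite{LM} for a related spatial Markov property. Assumption ({\bf A}) excludes censored or rounded data, discrete models and continuous records.

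The purpose of this paper is to treat every max-i.d. process and every conditioning set. There are three main results.
\begin{itemize}
\item For finite $K$, the conditional law of $\Phi$ is always a conditioned Poisson law (Theorem~\ref{th:finite}). In particular, the probability of a scenario is proportional to a product with one explicit factor per extremal function, however singular the exponent measure is. The main tool is a decomposition of the exponent measure along what we call {\it rigid sets}.
\item The three-part description holds for arbitrary $K$, with ties and with infinitely many extremal functions allowed (Theorem~\ref{th:general}).
\item For the Brown--Resnick process observed on an interval, we give the exact conditional law of $\Phi$ (Theorem~\ref{th:BR}). It consists of a random matching with product weights, conditioned Brownian bridges, infinitely many fair coins and a Poisson measure. It shows that Theorem~\ref{th:finite} fails for infinite $K$.
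\end{itemize}
For a general infinite $K$ we obtain the law of the scenario as a limit, not in closed form. Section~\ref{sec:sums} explains the obstacle: this case contains the problem of conditioning an arbitrary Poisson process on an arbitrary sequence of nonnegative sums.

Section~2 introduces hitting scenarios, rigid sets and the laws of the extremal functions. The conditional distributions are given in Section~3 and the examples in Section~4. Section~5 contains the proofs, and the appendix states the classical results that we use.

\subsection{Preliminaries on max-i.d. processes}

Let $T$ be any set and let $\mu$ be a $\sigma$-finite Borel measure on a Polish space $E$. For each $t\in T$, let $f\mapsto f(t)$ be a Borel map from $E$ to $[0,\infty)$ such that
\begin{equation}\label{eq:mu}
\mu(\{f;\ f(t)>\eps\})<\infty,\qquad \eps>0.
\end{equation}
Let $\Phi=\sum_i\delta_{\phi_i}$ be a Poisson measure with intensity $\mu$, whose atoms are always counted with multiplicity, and set
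\begin{equation}\label{eq:eta}
\eta(t)=\max\{0,\phi_1(t),\phi_2(t),\ldots\},\qquad t\in T.
\end{equation}
We make no other assumption. We write $f_A=(f(t))_{t\in A}$ and denote by $\nu_K$ the law of $\eta_K$.

This framework contains the representation of Gin\'e, Hahn and Vatan \cite{GHV} used in \cite{DEM}. If $T$ is countable, every real max-i.d. process has a representation \eqref{eq:eta} with $E=[0,\infty)^T$, after the change of margins $\eta(t)\mapsto e^{\eta(t)}-e^{h(t)}$, where $h(t)$ is the essential infimum of $\eta(t)$ (Vatan \cite{V}). This also covers the prediction of a max-i.d. process on an uncountable set, because the conditional law of countably many values given $\eta_K$ depends on countably many sites only.

{\it We may and do assume that $K=\{t_1,t_2,\ldots\}$ is finite or countable.} Indeed, $\sigma(\Phi)$ is countably generated. Any family $\{\eta(t)\}_{t\in K}$ therefore has a countable subfamily that is dense for convergence in probability, and the two families generate the same $\sigma$-field up to null sets. When the paths are continuous, any countable dense subset will do. We write $K_n$ for the set of the first $n$ sites.

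\section{Extremal points and related distributions}

\subsection{Hitting scenarios}

For $y\in[0,\infty)^K$, $f\in E$ and $B\subset K$, define
\[
H(f,y)=\{t\in K;\ f(t)=y_t>0\},\qquad E(y,B)=\{f;\ f_K\le y,\ H(f,y)=B\},
\]
and $\bar\mu(y)=\mu(E\setminus E(y,\emptyset))$. We say that $f$ {\it hits} the sites of $H(f,y)$.

\begin{definition}
The {\it cell} of an atom $\phi$ of $\Phi$ is $H(\phi,\eta_K)$. The atom is {\it extremal} if its cell is nonempty, and {\it sub-extremal} otherwise. This gives a decomposition $\Phi=\Phi_K^++\Phi_K^-$. The {\it hitting scenario} $\Theta$ is the multiset of nonempty cells, viewed as a point measure on the subsets of $K$. We set $\pi_K(y,\cdot)=\bbP[\Theta\in\cdot\mid\eta_K=y]$.
\end{definition}

Under ({\bf A}), this is the partition of \cite{DEM}. In general, cells may overlap, be repeated, or be infinite in size and number. By \eqref{eq:mu}, each site lies in finitely many of them. If $\tau$ is a scenario and $L\subset K$, we write $\tau|_L$ for the multiset of the nonempty traces of its cells on $L$. The traces on finite sets determine $\tau$.

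\subsection{Rigid sets}

Let $D_t=\{x>0;\ \mu(\{f(t)=x\})=0\}$. Its complement in $[0,\infty)$ is countable. For a finite nonempty set $A\subset K$, let $\cP_A$ be the set of its partitions, let $D_A=\prod_{t\in A}D_t$, and let $\mu_A$ be the restriction to $D_A$ of the image of $\mu$ under $f\mapsto f_A$. This measure is $\sigma$-finite by \eqref{eq:mu}. Hence there is a disintegration
\begin{equation}\label{eq:dis}
1_{\{f_A\in D_A\}}\,\mu(df)=\int_{D_A}P_A(x,df)\,\mu_A(dx),
\end{equation}
with $P_A(x,\cdot)$ a probability measure carried by $\{f_A=x\}$ for $\mu_A$-a.e. $x$. By convention, $P_\emptyset=\mu$.

We define measures $\rho_A\le\mu_A$ by induction on $|A|$. Write
\[
\rho_\sigma=\bigotimes_{C\in\sigma}\rho_C,\qquad \lambda_A^*=\sum_{\sigma\in\cP_A,\ \sigma\ne\{A\}}\rho_\sigma ,
\]
and let $\rho_A$ be the singular part of $\mu_A$ with respect to $\lambda_A^*$. Thus $\rho_A=\mu_A$ when $|A|=1$. Set
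\[
\lambda_A=\lambda_A^*+\rho_A=\sum_{\sigma\in\cP_A}\rho_\sigma,
\]
so that $\mu_A\ll\lambda_A$. Fix a Borel set $S_A\subset D_A$ that carries $\rho_A$ and satisfies $\lambda_A^*(S_A)=0$, with $S_A=D_A$ when $|A|=1$.

\begin{definition}
Let $L\subset K$ be finite and $y\in D_L$. A nonempty set $C\subset L$ is {\it rigid} at $y$ if $y_C\in S_C$. The {\it weight} of a nonempty set $A\subset L$ is
\begin{equation}\label{eq:w}
w(y,A)=\frac{d\mu_A}{d\lambda_A}(y_A)\ 1_{\{\text{every rigid set that meets $A$ is contained in $A$}\}} ,
\end{equation}
and $w(y,\emptyset)=1$.
\end{definition}

The values on a rigid set satisfy a relation that independent functions cannot produce by chance. The next proposition shows that the single measure $\lambda_L$ dominates all products of margins of $\mu$, with densities that factorize.

\begin{proposition}\label{prop:rigid}
Let $L$ be finite and $\sigma\in\cP_L$. For $\rho_\sigma$-a.e. $y$, the maximal rigid sets at $y$ are the blocks of $\sigma$. Moreover, for every $\tau\in\cP_L$,
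\begin{equation}\label{eq:prod}
\bigotimes_{A\in\tau}\mu_A(dy_A)=\Big(\prod_{A\in\tau}w(y,A)\Big)\,\lambda_L(dy).
\end{equation}
\end{proposition}

\subsection{Extremal functions}

For $y\in[0,\infty)^K$, the {\it diffuse} and the {\it atomic} sites are
\[
K^d(y)=\{t\in K;\ y_t\in D_t\},\qquad K^a(y)=\{t\in K;\ y_t>0,\ y_t\notin D_t\}.
\]
If $K$ is finite and $B\subset K$ is nonempty, we set
\begin{equation}\label{eq:Q}
Q_K(y,B,df)=\frac{1_{E(y,B)}(f)\,P_A(y_A,df)}{P_A(y_A,E(y,B))},\qquad A=B\cap K^d(y).
\end{equation}
The denominator is finite by \eqref{eq:mu}, even when $A=\emptyset$. If $K$ is infinite, we take the weak limit
\begin{equation}\label{eq:Qinf}
Q_K(y,B,\cdot)=\lim_{n\to\infty}Q_{K_n}(y_{K_n},B\cap K_n,\cdot).
\end{equation}
Where these expressions are undefined, $Q_K$ is a fixed probability measure. The kernel $Q_K$ has an intrinsic meaning: it is the law of one function given a censored observation of it, whatever the censoring level.

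\begin{proposition}\label{prop:Q}
Let $g\in[0,\infty)^K$ and $c_g(f)=(f_K\vee g,\,H(f,f_K\vee g))$. On the set where $H(f,f_K\vee g)\neq\emptyset$, the kernel $Q_K(y,B,\cdot)$ is a regular conditional distribution of $\mu$ given $c_g(f)=(y,B)$.
\end{proposition}

\section{Regular conditional distributions}

Suppose first that $K$ is finite. For $y\in[0,\infty)^K$, we compute the weights \eqref{eq:w} with $L=K^d(y)$ and define
\begin{equation}\label{eq:muy}
\mu^y(df)=\sum_{A\subset K^d(y)}w(y,A)\,1_{\{f_K\le y,\ H(f,y)\cap K^d(y)=A\}}\,P_A(y_A,df).
\end{equation}
For $B\ne\emptyset$, let
\[
v(y,B)=\mu^y(E(y,B))=w(y,A)\,P_A(y_A,E(y,B)),\qquad A=B\cap K^d(y).
\]
A scenario $\tau=\sum_Bn_B\delta_B$ is {\it admissible} if each diffuse site lies in exactly one cell and each atomic site in at least one. Put
\[
Z(y)=\sum_{\tau\text{ admissible}}\ \prod_{B\neq\emptyset}\frac{v(y,B)^{n_B}}{n_B!}<\infty .
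\]
Finally, let $\Lambda_K$ be the sum over $L\subset K$ of the product of $\lambda_L$ and the counting measure on $\prod_{t\in K\setminus L}([0,\infty)\setminus D_t)$. Factors indexed by the empty set are omitted.

\begin{theorem}\label{th:finite}
Let $K$ be finite. Then $\nu_K(dy)=e^{-\bar\mu(y)}Z(y)\,\Lambda_K(dy)$. For $\nu_K$-a.e. $y$, the law of $\Phi$ given $\eta_K=y$ is that of a Poisson measure with intensity $\mu^y$ conditioned on the event
\[
G_y=\{\text{each diffuse site is hit exactly once and each atomic site at least once}\},
\]
which has positive probability. In particular, for $\tau=\sum_Bn_B\delta_B$,
\begin{equation}\label{eq:pi}
\pi_K(y,\{\tau\})=\frac{1_{\{\tau\text{ admissible}\}}}{Z(y)}\prod_{B\ne\emptyset}\frac{v(y,B)^{n_B}}{n_B!}.
\end{equation}
\end{theorem}

Under ({\bf A}), the admissible scenarios are the partitions of $K$, and \eqref{eq:pi} becomes $\pi_K(y,\{\tau\})\propto\prod_{B\in\tau}v(y,B)$. The Radon--Nikodym derivative of \cite{DEM} is thus always a product partition distribution in the sense of Hartigan \cite{H}.

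We now turn to arbitrary conditioning sets.

\begin{theorem}\label{th:general}
Let $\eta$ be any process of the form \eqref{eq:eta} and let $K$ be finite or countable. The following holds for $\nu_K$-a.e. $y$, conditionally on $\eta_K=y$.
\begin{enumerate}
\item The law of $\Theta$ is \eqref{eq:pi} if $K$ is finite. Otherwise it is determined by
\[
\pi_K(y,\{\tau;\ \tau|_L=\tau_0\})=\lim_{n\to\infty}\pi_{K_n}(y_{K_n},\{\tau;\ \tau|_L=\tau_0\})
\]
for all finite $L\subset K$ and all scenarios $\tau_0$ on $L$, with $\pi_{K_n}$ given by \eqref{eq:pi}.
\item Given $\Theta=\sum_j\delta_{B_j}$, the measure $\Phi_K^+$ is distributed as $\sum_j\delta_{\varphi_j}$, where the $\varphi_j$ are independent with laws $Q_K(y,B_j,\cdot)$.
\item The measure $\Phi_K^-$ is independent of $\Phi_K^+$ and is Poisson with intensity $1_{E(y,\emptyset)}\,\mu$.
\end{enumerate}
Consequently, for every countable $S\subset T$ and $z\in[0,\infty)^S$,
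\[
\bbP[\eta_S\le z\mid\eta_K=y]=e^{-\mu(E(y,\emptyset)\cap\{f_S\not\le z\})}\int\prod_{B\in\tau}Q_K(y,B,\{f_S\le z\})\ \pi_K(y,d\tau).
\]
\end{theorem}

For infinite $K$, the product structure persists relative to a reference model.

\begin{proposition}\label{prop:change}
Let $\mu=\psi\mu^0$, where $\mu^0$ is also $\sigma$-finite and satisfies \eqref{eq:mu}. Mark the objects associated with $\mu^0$ by a superscript $0$. Suppose that, almost surely, $\Phi_K^+$ is finite and $\bar\mu^0(\eta_K)<\infty$. Then, for $\nu_K$-a.e. $y$,
\[
\pi_K(y,d\tau)\ \propto\ \prod_{B\in\tau}\Big(\int\psi(f)\,Q_K^0(y,B,df)\Big)\ \pi_K^0(y,d\tau).
\]
\end{proposition}

The two conditions hold when $\mu$ and $\mu^0$ are exponent measures on the continuous functions of a compact space, as in \cite{DEM}, and $\inf\eta>0$ almost surely.

\section{Examples}

\subsection{Regular and max-linear models}

Let $K$ be finite and suppose that $\eta$ has unit Fr\'echet margins and $\mu=\mu'+\mu''$. Here each $\mu'_A$ has a Lebesgue density $h_A$, and $\mu''=\sum_{j\le q}\int_0^\infty\delta_{ra_j}\,r^{-2}dr$ is max-linear.

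For $|A|\ge2$, the measure $\mu''_A$ is carried by finitely many rays of $(0,\infty)^A$. These rays are $\lambda_A^*$-null by Fubini's theorem, whereas $\mu'_A\ll\lambda_A^*$. Hence $\rho_A=\mu''_A$, and $A$ is rigid exactly when $y_A$ is proportional to some $(a_j)_A$. Almost everywhere,
\[
w(y,A)=\begin{cases}
1&\text{if $A$ is a maximal rigid set},\\
h_A(y_A)\prod_{t\in A}y_t^2&\text{if $|A|\ge2$ and $A$ meets no rigid set of size at least $2$},\\
0&\text{otherwise}.
\end{cases}
\]
If $\mu''=0$, the factors $y_t^2$ cancel in \eqref{eq:pi} and we recover the formula of \cite{DEM} for regular models. If $\mu'=0$, the scenario is the partition into maximal rigid sets, which corresponds to the factorization found in \cite{WS}.

\subsection{Censored and rounded observations}

Let $\chi$ be nondecreasing on $[0,\infty)$, with $\chi(0)=\chi(0^+)=0$. Then $\chi(\eta(t))$ is of the form \eqref{eq:eta} for the map $f\mapsto\chi(f(t))$, which we may add to $T$ as a new site. Theorem~\ref{th:finite} therefore covers thresholding ($\chi(x)=x1_{\{x>u\}}$), saturation ($\chi(x)=x\wedge u$) and rounding ($\chi(x)=\lfloor x\rfloor$), in any combination with exact values. All three create atoms. There may be infinitely many admissible scenarios, but inclusion--exclusion reduces $Z(y)$ to a finite sum:
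\[
Z(y)=\sum_{J\subset K^a(y)}(-1)^{|K^a(y)\setminus J|}\exp\Big[\sum_{\emptyset\ne B\subset J}v(y,B)\Big]\sum_{\sigma\in\cP_{K^d(y)}}\prod_{A\in\sigma}\sum_{B\subset J}v(y,A\cup B).
\]

\subsection{Conditioning on sums}\label{sec:sums}

Let $\Pi$ be a Poisson measure on a Polish space, and let $x_1,x_2,\ldots$ be nonnegative Borel functions such that the sums $\Sigma_k=\int x_k\,d\Pi$ are finite. We use the classical mixture construction (see e.g. \cite{FNR}). Mark each point $p$ with independent unit Fr\'echet variables $\xi_{k,n}$, and set $f(k,n)=x_k(p)\xi_{k,n}$ for $(k,n)\in K=\bbN^2$.

Given $\Pi$, the variables $\eta(k,n)$ are independent with distribution functions $e^{-\Sigma_k/z}$. Hence $\eta_K$ determines $(\Sigma_k)$ and depends on $\Pi$ only through it. The law of $\Pi$ given $\eta_K$ is therefore its law given $(\Sigma_k)$. A closed formula valid for all infinite $K$ would in particular give the conditional distributions of all nonnegative infinitely divisible vectors.

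\subsection{The Brown--Resnick process observed on an interval}

Here we use the logarithmic scale. Let $E=C[0,1]$ and $\mu=\int_\bbR e^{-x}W_x\,dx$, where $W_x$ is the law of Brownian motion with drift $-1/2$ started at $x$. We call the atoms of $\Phi$ particles, and we observe $Y=\max_i\phi_i$ on $[0,1]$, or equivalently on $K=\bbQ\cap[0,1]$. Then $\eta=e^Y$ is the process of Brown and Resnick \cite{BR}. Outside $[0,1]$ the particles continue in both time directions as independent Brownian motions with drift $-1/2$. The law of $\Phi$ given $Y$ thus solves the prediction problem on $\bbR$.

The {\it contact set} $\Gamma$ is the set of times at which two particles attain the maximum. It is either empty, in which case $\Phi_K^+=\delta_Y$, or a Cantor subset of $(0,1)$. In the second case we encode $\Phi_K^+$ as follows. The assertions in this list are verified in Section~\ref{sec:proofBR}.
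\begin{itemize}
\item A {\it gap} is a component of $[0,1]\setminus\Gamma$, identified with the pair $(a,b)$ of its ends. A single particle, the {\it leader}, equals $Y$ on it. Let $M_0$ be the set of gaps.
\item A {\it matching} is a set $M$ of pairs $(a,b)\ne(0,1)$, where $a<b$, $a$ is the left end of a gap and $b$ is the right end of a gap. We require that every end other than $0$ and $1$ occurs exactly once, and that $M\triangle M_0$ is finite. There are countably many matchings.
\item A {\it strand} is the restriction of an extremal particle $\phi$ to the closure $[a,b]$ of a component of $\{\phi<Y\}$. These pairs $(a,b)$ form a matching $\cM$.
\item The first gap, the last gap and the gaps not in $\cM$ are {\it special}. For a gap $G$ other than the first, let $G^*$ be the last special gap strictly before $G$. The {\it sign} of $G$ is $+$ if $G$ and $G^*$ have the same leader, and $-$ otherwise. Together, $Y$, the strands and the signs determine $\Phi_K^+$.
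\end{itemize}

Let $W_{a,x}^{b,z}$ be the Brownian bridge measure from $(a,x)$ to $(b,z)$, with total mass the standard Gaussian transition density. For $y\in C[0,1]$ and $\eps>0$, put $\alpha_c=\delta_{y(c)-\eps}$ if $0<c<1$, and $\alpha_0(dx)=\alpha_1(dx)=e^{-x/2-1/16}dx$. Define
\[
\gamma^\eps_{a,b}(d\omega)=1_{\{\omega<y\text{ on }[a,b]\}}\iint W_{a,x}^{b,z}(d\omega)\,\alpha_a(dx)\,\alpha_b(dz).
\]
By the Cameron--Martin formula, $\gamma^\eps_{0,1}=1_{\{f<y\}}\mu$. For $(a,b)\ne(0,1)$, the total mass $q^\eps(a,b)$ of $\gamma^\eps_{a,b}$ is positive and finite, and we set $\beta^\eps_{a,b}=\gamma^\eps_{a,b}/q^\eps(a,b)$.

\begin{theorem}\label{th:BR}
For almost every $y$, the following holds conditionally on $Y=y$. The set $\Gamma$ is deterministic, and $\Phi_K^-$ is Poisson with intensity $1_{\{f<y\}}\mu$ and independent of $\Phi_K^+$. If $\Gamma\ne\emptyset$, then:
\begin{enumerate}
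\item For every matching $M$, the limit
\[
V(M)=\lim_{\eps\to0}\ \frac{\prod_{(a,b)\in M\setminus M_0}q^\eps(a,b)}{\prod_{(a,b)\in M_0\setminus M}q^\eps(a,b)}
\]
exists in $(0,\infty)$, and $\cM=M$ with probability $V(M)/\sum_{M'}V(M')$.
\item Given $\cM$, the strands are independent. The law $\beta_{a,b}$ of the strand on $[a,b]$ is the limit of $\beta^\eps_{a,b}$ as $\eps\to0$, in the sense of finite-dimensional distributions.
\item Given $\cM$ and the strands, the signs are independent and uniform on $\{+,-\}$. In particular, $\pi_K(y,\cdot)$ has no atom.
\end{enumerate}
\end{theorem}

\begin{remark}
No choice of a $\sigma$-finite intensity $\mu^y$ makes Theorem~\ref{th:finite} true here when $\Gamma\neq\emptyset$. Indeed, suppose that a Poisson measure is conditioned on an event of positive probability on which its cells form a finite partition of $K$. Each cell is then determined by the other ones. By the Mecke formula, it is almost surely one of the countably many atoms of the intensity of cells. The scenario therefore has a discrete law, contrary to part~3.
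\end{remark}

\section{Proofs}

\subsection{Proof of Propositions \ref{prop:rigid} and \ref{prop:Q}}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
For $\rho_\sigma$-a.e. $y$, the blocks of $\sigma$ are rigid. Let $C\subset L$ have nonempty traces $C_1,\ldots,C_r$ on these blocks, with $r\ge2$. If $C_i\subset A\in\sigma$, the projection of $\rho_A$ on $D_{C_i}$ is at most $\mu_{C_i}$, hence absolutely continuous with respect to $\lambda_{C_i}$. The projection of $\rho_\sigma$ on $D_C$ is therefore absolutely continuous with respect to
\[
\lambda_{C_1}\otimes\cdots\otimes\lambda_{C_r}\le\lambda_C^* .
\]
Since $\lambda_C^*(S_C)=0$, the set $C$ is $\rho_\sigma$-a.e. not rigid. This proves the first claim.

It follows that, $\rho_\sigma$-a.e., the indicator $I(y,A)$ in \eqref{eq:w} equals $1$ exactly when $A$ is a union of blocks of $\sigma$. Thus
\[
\Big(\prod_{A\in\tau}I(\cdot,A)\Big)\lambda_L=\sum_{\sigma\text{ finer than }\tau}\rho_\sigma=\bigotimes_{A\in\tau}\lambda_A .
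\]
Multiplying by $\prod_{A\in\tau}d\mu_A/d\lambda_A$ gives \eqref{eq:prod}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Q}]
Let $K$ be finite. We split the set in the statement into countably many $\sigma(c_g)$-measurable sets $U$, by fixing
\[
B=H(f,f_K\vee g),\qquad A=\{t\in B;\ f(t)\in D_t\}\qquad\text{and}\qquad f_{B\setminus A}.
\]
If $f\in U$ and $c_g(f)=(y,B)$, then $y=f$ on $B$ and $y=g$ off $B$. So, on $U$, the values $c_g(f)$ and $f_A$ determine each other, and $U\cap\{f';\ f'_A=y_A\}=E(y,B)$. Restricting \eqref{eq:dis} to $U$ and normalizing gives \eqref{eq:Q}. When $A=\emptyset$, this is elementary conditioning on $U$.

Let $K$ be infinite. The $\sigma$-fields generated by the maps $c_g$ relative to $K_n$ increase to $\sigma(c_g)$. Each set $\{f(t)\ge g_t\vee m^{-1}\}$ has finite measure and belongs to these $\sigma$-fields for large $n$. These countably many sets cover the set in the statement. It remains to apply martingale convergence (Appendix~\ref{app:mart}) on each of them.
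\end{proof}

\subsection{Proof of Theorems \ref{th:finite} and \ref{th:general} and of Proposition \ref{prop:change}}

\begin{proof}[Proof of Theorem \ref{th:finite}]
Fix $L\subset K$, values $y_t\in[0,\infty)\setminus D_t$ for $t\notin L$, and a partition $\{A_1,\ldots,A_\ell\}$ of $L$, with $\ell=0$ if $L=\emptyset$. Let $\Omega'$ be the event that $K^d(\eta_K)=L$, that $\eta(t)=y_t$ for $t\notin L$, and that $\Theta|_L$ is this partition. We have $\mu^{\otimes2}(\{f(t)=f'(t)\in D_t\})=0$, so almost surely no diffuse site is hit twice. The countably many events $\Omega'$ therefore partition the probability space up to a null set.

Consider an $\ell$-tuple $(f_1,\ldots,f_\ell)$ of distinct atoms of $\Phi$, and complete $y$ by setting $y_{A_j}=(f_j)_{A_j}$. Exactly one such tuple satisfies the following conditions if $\Omega'$ occurs, and none does otherwise:
\begin{itemize}
\item $y_L\in D_L$, and $f_j\in E_j:=\{f;\ f_K\le y,\ H(f,y)\cap L=A_j\}$ for each $j$;
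\item all other atoms lie in $E_0:=\{f;\ f_K\le y,\ H(f,y)\cap L=\emptyset\}$;
\item every site of $K^a(y)$ is hit.
\end{itemize}
Let $\Psi$ be Poisson with intensity $1_{E_0}\mu$. For measurable $F\ge0$, write $F'(y,N)=F(y,N)1_{\{N\in G_y\}}$. The Mecke formula and \eqref{eq:dis} give
\begin{align*}
\bbE[F(\eta_K,\Phi);\Omega']=\int_{D_L}e^{-\mu(E\setminus E_0)}\int&\bbE\Big[F'\Big(y,\Psi+\sum_j\delta_{f_j}\Big)\Big]\\
&\bigotimes_j1_{E_j}(f_j)P_{A_j}(y_{A_j},df_j)\ \bigotimes_j\mu_{A_j}(dy_{A_j}).
\end{align*}
Let $\mu^y_A$ be the term of index $A$ in \eqref{eq:muy}. By \eqref{eq:prod}, the measure on the second line equals $\bigotimes_j\mu^y_{A_j}(df_j)\,\lambda_L(dy_L)$.

A Poisson measure $\Phi^y$ with intensity $\mu^y$ is the sum of $\Psi$ and of independent Poisson measures with the finite intensities $\mu_A^y$, $A\ne\emptyset$. On $G_y$, these have one atom for each block $A$ of some partition of $L$, and none for the other sets $A$. Summing over the partitions, and then over $L$ and $y_{K\setminus L}$, we obtain
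\begin{equation}\label{eq:master}
\bbE[F(\eta_K,\Phi)]=\int e^{\mu^y(E\setminus E_0)-\mu(E\setminus E_0)}\ \bbE[F(y,\Phi^y);\ \Phi^y\in G_y]\ \Lambda_K(dy).
\end{equation}
The counts $\Phi^y(E(y,B))$, $B\ne\emptyset$, are independent Poisson variables with means $v(y,B)$. Hence $\bbP[\Phi^y\in G_y]=Z(y)\exp[-\sum_Bv(y,B)]$, where
\[
\sum_{B\ne\emptyset}v(y,B)=\mu^y(E\setminus E_0)+\mu(E_0\setminus E(y,\emptyset)).
\]
Taking $F$ to depend on $y$ only gives the density of $\nu_K$, which is positive $\nu_K$-a.e. Then \eqref{eq:master} identifies the conditional law of $\Phi$, and \eqref{eq:pi} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
Let $K$ be finite. The event $G_y$ depends only on the counts $\Phi^y(E(y,B))$, $B\neq\emptyset$. Given these counts, the atoms in $E(y,B)$ are independent with law $\mu^y(\,\cdot\mid E(y,B))=Q_K(y,B,\cdot)$, independently for different $B$. They are also independent of the restriction of $\Phi^y$ to $E(y,\emptyset)$, a set on which $\mu^y=\mu$. So the result follows from Theorem~\ref{th:finite}.

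Let $K$ be infinite. Part~1 is martingale convergence for $\bbP[\Theta|_L=\tau_0\mid\eta_{K_n}]$. For the other parts, attach independent uniform marks to the atoms. List the extremal atoms according to the first site of their cell, and use the marks to break ties. Each site is hit finitely many times, so this gives a sequence $(\varphi_j)$ of length $\ell\le\infty$, with cells $B_j$. Set $B_j=\emptyset$ for $j>\ell$. The $K_n$-extremal atoms are the first $\ell_n$ terms, and $\ell_n\uparrow\ell$. The $\sigma$-fields
\[
\cF_n=\sigma(\eta_{K_n},\ B_j\cap K_n,\ j\ge1)
\]
increase to $\cF_\infty=\sigma(\eta_K,\ B_j,\ j\ge1)$.

Let $u_1,\ldots,u_r$ be bounded continuous functions on $E$, with $r\ge0$. Let $u\ge0$ be measurable and vanish outside a set of finite measure. The order of the first $\ell_n$ atoms depends only on their marks and on the traces of their cells on $K_n$. The finite case therefore gives
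\begin{align*}
&\bbE\Big[1_{\{\ell_n\ge r\}}\,e^{-\int u\,d\Phi^-_{K_n}}\prod_{j\le r}u_j(\varphi_j)\ \Big|\ \cF_n\Big]\\
&\qquad=1_{\{\ell_n\ge r\}}\exp\Big[-\int_{E_n^-}(1-e^{-u})\,d\mu\Big]\prod_{j\le r}\int u_j(f)\,Q_{K_n}(\eta_{K_n},B_j\cap K_n,df),
\end{align*}
where $E_n^-$ is the set $E(\eta_{K_n},\emptyset)$ relative to $K_n$.

As $n\to\infty$, we have $\Phi^-_{K_n}\downarrow\Phi_K^-$ and $E_n^-\downarrow E(\eta_K,\emptyset)$. On $\{\ell_n\ge j\}$, the measure $Q_{K_n}(\eta_{K_n},B_j\cap K_n,\cdot)$ is the conditional law of $\varphi_j$ given $\cF_n$. It thus converges weakly almost surely on $\{\ell\ge j\}$, and its limit is $Q_K(\eta_K,B_j,\cdot)$ by \eqref{eq:Qinf}. By Appendix~\ref{app:mart} and dominated convergence, the displayed identity holds with $K$, $\ell$ and $\cF_\infty$ in place of $K_n$, $\ell_n$ and $\cF_n$.

These identities determine the joint law of $(\varphi_j)$ and $\Phi_K^-$ given $\cF_\infty$. The resulting law of $(\Phi_K^+,\Phi_K^-)$ depends only on $(\eta_K,\Theta)$, and it is the one stated in parts~2 and~3. The last formula is the probability that every atom satisfies $f_S\le z$.
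\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:change}]
As in \cite{DEM}, the Mecke formula gives, for $0\le\ell<\infty$,
\[
\bbE[F(\Phi_K^+);\ \Phi_K^+(E)=\ell]=\frac1{\ell!}\int F\Big(\sum_j\delta_{f_j}\Big)1_{\{\forall j,\ H(f_j,y)\ne\emptyset\}}\,e^{-\bar\mu(y)}\,\mu^{\otimes\ell}(df_1\cdots df_\ell),
\]
where $y=\bigvee_j(f_j)_K$. The same holds for $\mu^0$. Under the two conditions, the law of $\Phi_K^+$ is thus absolutely continuous with respect to the corresponding law for $\mu^0$, with density
\[
1_{\{\ell<\infty,\ \bar\mu^0(y)<\infty\}}\ e^{\bar\mu^0(y)-\bar\mu(y)}\prod_{j\le\ell}\psi(f_j).
\]
Moreover, $\pi_K^0(y,\cdot)$ is carried by finite scenarios for almost every $y$ with $\bar\mu^0(y)<\infty$. To see this, note that for each $f$ and $n$ the event that $f\notin E(\eta^0_{K_n},\emptyset)$ increases with $n$. Explore the reference Poisson measure site by site and, at each site, reveal the atoms not yet seen by decreasing values, down to the maximum at that site (stopping at $0$). Use auxiliary uniform marks to explore the level sets of positive measure continuously. When time is measured by the $\mu^0$-mass explored, the revealed atoms arrive as a unit Poisson process. They are exactly the extremal atoms, and the total time is $\bar\mu^0(\eta^0_K)$. So there are finitely many of them when this time is finite.

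The factor $1_{\{\ell<\infty\}}$ can therefore be dropped, and the remaining factors other than the product depend on $y$ only. We conclude by Bayes' formula, after integrating the product by means of part~2 of Theorem~\ref{th:general} for $\mu^0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:BR}}\label{sec:proofBR}

\paragraph{Path properties.} The following standard facts hold almost surely. Only finitely many particles reach any given level. No three particles meet, and no two meet at a rational time. The difference of two particles has no isolated zero and takes both signs near each zero. Thus every $t\in\Gamma$ has a neighbourhood on which $Y=\phi_i\vee\phi_j$ for one pair, while the other particles stay strictly below $Y$. It follows that $\Gamma$ is empty or a Cantor set, and that $\{\phi=Y\}$ is the closure of the cell of $\phi$.

Exactly one strand starts at each left end $a>0$ of a gap, and exactly one stops at each right end $b<1$. The only other possible ends of strands are $0$ and $1$. By compactness, all but finitely many gaps lie, with their ends, in one of the above neighbourhoods, and these gaps belong to $\cM$. Hence $\cM$ is a matching.

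The pair of particles in contact is locally constant on $\Gamma$, and it is the same at the two ends of a non-special gap. It is therefore constant between a special gap $G^*$ and the next one. There it consists of the leader of $G^*$ and of the particle whose strand stops at the right end of $G^*$. On each gap $G$ attached to $G^*$, the sign tells which of the two leads, and the other one follows the strand that starts at the left end of $G$. Proceeding from left to right, we recover $\Phi_K^+$.

We also use the following fact, for a fixed continuous function $y$.
\begin{itemize}
\item[(N)] For each closed interval $J$, we have $\max_J(f-y)\ne0$ for $\mu$-a.e. $f$. Likewise, $\max(\omega-y)\neq0$ almost surely if $\omega$ is a Brownian bridge, or a Brownian motion with drift, whose fixed ends lie strictly below $y$.
\end{itemize}
For $\mu$, condition on the increments. In the other cases, write $\omega=\omega'+Nk$, where $N$ is Gaussian and independent of $\omega'$, and the deterministic function $k$ is positive except at the fixed ends. At most one value of $N$ makes the maximum vanish.

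By (N), the sets $E(y,\emptyset)$ and $\{f<y\}$ agree $\mu$-a.e. The assertion on $\Phi_K^-$ thus follows from Theorem~\ref{th:general}.

The next lemma starts from the observation of Robert \cite{R} that local times bias the power variations of $Y$. At a single scale, the bias has the same order as the fluctuations. We separate them by averaging over scales.

\begin{lemma}\label{lem:contact}
The set $\Gamma$ is almost surely a measurable function of $Y$.
\end{lemma}

\begin{proof}
Add $t/2$ to all particles. Given their starting points, they are then independent Brownian motions. Let $I$ be a closed dyadic interval of length $2^{-k_0}$. For a function $x$ and $k>k_0$, put
\[
U_k(x)=2^{k/2}\Big(\sum_J(\Delta_Jx)^2-|I|\Big),
\]
where $J=[t,t']$ ranges over the dyadic subintervals of $I$ of length $2^{-k}$ and $\Delta_Jx=x(t')-x(t)$. We say that $x$ {\it passes} on $I$ if the mean of $U_{k_0+1}(x),\ldots,U_{k_0+n^2}(x)$ tends to $0$ as $n\to\infty$.

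Write $\phi_i\vee\phi_j=S+|D|$, where $S=(\phi_i+\phi_j)/2$ and $D=(\phi_i-\phi_j)/2$ are independent Brownian motions with variance $1/2$. Since $(\Delta_J|D|)^2=(\Delta_JD)^2-4(D_tD_{t'})^-$, we have $U_k(\phi_i\vee\phi_j)=X_k^S+X_k^D+2C_k-R_k$, with
\[
X_k^S=2^{k/2}\Big(\sum_J(\Delta_JS)^2-\frac{|I|}2\Big),\qquad C_k=2^{k/2}\sum_J\Delta_JS\,\Delta_J|D|,
\]
\[
R_k=4\cdot2^{k/2}\sum_J(D_tD_{t'})^-,
\]
and $X_k^D$ defined like $X_k^S$. The sequences $X^S$, $X^D$ and $C$ are centred. For $l\ge k$,
\[
\bbE[X_k^SX_l^S]=\bbE[X_k^DX_l^D]=\tfrac12|I|\,2^{(k-l)/2},\qquad
\bbE[C_kC_l]=\tfrac12\,2^{(k-l)/2}\,\bbE\sum_J(\Delta_J|D|)^2 ,
\]
and the last expectation is at most $|I|/2$. The means of $n^2$ consecutive terms thus have variance $O(n^{-2})$ and tend to $0$ almost surely. The same computation shows that a single particle passes on $I$.

If $D$ has no zero in $I$, then $R_k=0$ and $\phi_i\vee\phi_j$ passes. In general, apply Appendix~\ref{app:jacod} to $h(x,z)=(x(x+z))^-\le e^{-|x|}e^{2|z|}$. It shows that $R_k\to cL$ in probability, where $c>0$ and $L$ is the local time of $D$ at $0$ over $I$. The means of $R_k\wedge1$ then converge to $cL\wedge1$ in $L^1$. Almost surely, $L>0$ whenever $D$ has a zero in $I$, and in that case $\phi_i\vee\phi_j$ does not pass.

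These statements hold simultaneously for all $i$, $j$ and $I$. By the local description of $Y$, a closed dyadic interval is disjoint from $\Gamma$ if and only if $Y(t)+t/2$ passes on all its dyadic subintervals.
\end{proof}

Let $J\ne[0,1]$ be a closed interval. Prescribe values $x$, strictly below $y$, at those ends of $J$ that lie in $(0,1)$. An end at $0$ or $1$ is left free, with the weight $\alpha_0=\alpha_1$. Let $b_J^x$ be the law of the corresponding Brownian path conditioned to stay below $y$ on $J$. The monotonicity argument below is of the kind used by Corwin and Hammond \cite{CH}.

\begin{lemma}\label{lem:lip}
For any finite set of times in $J$, the values at these times of $\omega\sim b_J^x$ and $\omega'\sim b_J^{x'}$ can be coupled so that $\bbE|\omega(t)-\omega'(t)|\le2\|x-x'\|_\infty$ for each of them.
\end{lemma}

\begin{proof}
The law $b_J^x$ is stochastically increasing in $x$ and in the barrier $y$. Indeed, if the constraint is imposed on a finite grid only, this follows from Appendix~\ref{app:preston}, because the Gaussian kernel is totally positive of order two. By (N), the conditioned laws converge in total variation as the grid is refined.

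Let $\delta=\|x-x'\|_\infty$ and suppose that $x\le x'$. Then $\omega$ is stochastically smaller than $\omega'$. In turn, $\omega'$ is stochastically smaller than $\omega+\delta$, which has boundary values $x+\delta$ and barrier $y+\delta$. A monotone coupling gives $\bbE|\omega'(t)-\omega(t)|=\bbE\omega'(t)-\bbE\omega(t)\le\delta$. In general, compare both $x$ and $x'$ with $x\vee x'$.
\end{proof}

\paragraph{Proof of part 2.} Fix a continuous function $g$. Let $J_1,\ldots,J_r$ be disjoint closed intervals with rational ends, different from $[0,1]$, and let $J$ be their union. By (N), the set $\{f\ge g\}$ is $\mu$-a.e. the closure of its rational points. The event $\{f<g\text{ on }J\}$ is therefore determined by $c_g(f)$. On this event, $c_g(f)$ is determined by the values of $f$ off $J$, and $f\vee g=g$ on $J$.

The Markov property and Proposition~\ref{prop:Q} thus give the following, for almost every value $(y,B)$ of $c_g$ with $B\ne\emptyset$.
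\begin{itemize}
\item[(G)] Under $Q_K(y,B,\cdot)$, we have $f=y$ on $\overline B$ and $f<y$ off $\overline B$. For every $J$ as above that is disjoint from $\overline B$, given $f$ off $J$, the restrictions of $f$ to the $J_i$ are independent with laws $b_{J_i}^{x_i}$, where the $x_i$ are the boundary values of $f$.
\end{itemize}
Apply the Mecke formula, with $g$ the maximum of the other particles. It shows that (G) holds almost surely for $y=Y$ and every cell $B$ of $\Theta$.

Let $I_1,\ldots,I_r$ be components of $[0,1]\setminus\overline B$, with ends $a_i<b_i$. Let $F$ be a bounded Lipschitz function of the values of the path at finitely many times in their union. Choose intervals $J_i\subset I_i$ that contain these times, and let $F_J(x)$ be the integral of $F$ under $\bigotimes_ib_{J_i}^{x_i}$. By Lemma~\ref{lem:lip},
\[
|F_J(x)-F_J(x')|\le C\min(1,\|x-x'\|_\infty),
\]
with $C$ independent of $J$.

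Under both $Q_K(y,B,\cdot)$ and $\bigotimes_i\beta^\eps_{a_i,b_i}$, the mean of $F$ equals the mean of $F_J$ at the boundary values. Let $J_i\uparrow I_i$. At an end $c\in(0,1)$ of $I_i$, the boundary value tends to $y(c)$ under the first law and to $y(c)-\eps$ under the second. The two means of $F$ therefore differ by at most $C\eps$.

Hence the strands are independent under $Q_K(y,B,\cdot)$, with laws $\beta_{a,b}=\lim_{\eps\to0}\beta^\eps_{a,b}$. By Theorem~\ref{th:general}, different extremal particles are independent given $(Y,\Theta)$. The joint law of the strands so obtained depends on $\Theta$ only through $\cM$, which proves part~2.\qed

\paragraph{Proof of part 1.} We use the path switching of Karlin and McGregor \cite{KM}. Let $0<s<u\le1$ be rational. For two paths that meet in $[s,u]$, let $R$ exchange them after their first meeting time in $[s,u]$. By the strong Markov property, $R$ preserves the restriction of $\mu\otimes\mu$ to such pairs. It also preserves the maximum of the two paths. Write $\bbP^y$ for the conditional law given $Y=y$. The Mecke formula shows that, for almost every $y$, all $s,u$ and all measurable $F\ge0$,
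\begin{equation}\label{eq:switch}
\bbE^y\sum F(\phi_i,\phi_j,\Phi)=\bbE^y\sum F(R(\phi_i,\phi_j),\Phi^{ij}).
\end{equation}
The sums run over the ordered pairs of distinct particles that meet in $[s,u]$, and $\Phi^{ij}$ is obtained from $\Phi$ by switching this pair. The exceptional set does not depend on $F$, because both sides define $\sigma$-finite measures on a standard Borel space.

Let $M\ne M_0$ be a matching. It omits some gap $(a,b)$. We have $0<a<b<1$, since the first and last gaps belong to every matching. Thus $M$ contains pairs $(a,b')$ and $(a',b)$ with $a'<a$ and $b'>b$. Replace them by $(a,b)$ and $(a',b')$, and discard the latter pair if it is $(0,1)$. The result is a matching $M'$ that omits one gap fewer.

Choose $[s,u]\subset(a,b)$ and put
\[
\kappa(f,g)=e^{-f(s)^2-g(s)^2}\,1_{\{f\text{ and }g\text{ meet in }[s,u]\}}.
\]
In \eqref{eq:switch}, take for $F(f,g,\Phi)$ the product of $\kappa(f,g)$ and the indicator that $\cM=M$, that $f$ carries the strand $(a,b')$ and that $g$ carries the strand $(a',b)$. With $p(M)=\bbP^y[\cM=M]$, part~2 gives
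\begin{equation}\label{eq:balance}
p(M)\int\kappa\ d(\beta_{a,b'}\otimes\beta_{a',b})=p(M')\int\kappa\ d(\beta_{a,b}\otimes\beta_{a',b'}).
\end{equation}
A side is read as $0$ when its factor $p$ vanishes. If $(a',b')=(0,1)$, the second particle on the right is any sub-extremal particle. Since $\Phi_K^-$ is Poisson and independent of $\Phi_K^+$, the identity then holds with the conventions $\beta_{0,1}=\beta^\eps_{0,1}=1_{\{f<y\}}\mu$ and $q^\eps(0,1)=1$.

On pairs that meet in $[s,u]$, the map $R$ also sends $\gamma^\eps_{a,b'}\otimes\gamma^\eps_{a',b}$ to $\gamma^\eps_{a,b}\otimes\gamma^\eps_{a',b'}$, and it preserves $\kappa$. Hence
\begin{equation}\label{eq:balanceeps}
q^\eps(a,b')q^\eps(a',b)\int\kappa\ d(\beta^\eps_{a,b'}\otimes\beta^\eps_{a',b})=q^\eps(a,b)q^\eps(a',b')\int\kappa\ d(\beta^\eps_{a,b}\otimes\beta^\eps_{a',b'}).
\end{equation}

In each of the four integrals, given their values at $s$ and $u$, the two paths on $[s,u]$ are independent Brownian bridges conditioned to stay below $y$. For the limit laws this is (G). The probability that these bridges meet is positive. It is also continuous in the four boundary values, on the open set where they lie below $y$. To see this, write each bridge as an affine function plus a standard bridge and use dominated convergence, (N), and the fact that the difference of two bridges almost surely takes both signs if it has a zero.

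The integrals in \eqref{eq:balance} are therefore positive whenever they are defined. They are finite, because $e^{-g(s)^2}\mu(dg)$ is a finite measure. So $p(M)>0$ if and only if $p(M')>0$. Every matching is linked to $M_0$ by finitely many such steps, and there are countably many matchings. Thus all of them have positive probability, and all the limit laws in \eqref{eq:balance} exist by part~2.

By the continuity just noted, the integrals in \eqref{eq:balanceeps} converge to those in \eqref{eq:balance}. Consequently
\[
\frac{p(M)}{p(M')}=\lim_{\eps\to0}\frac{q^\eps(a,b')\,q^\eps(a',b)}{q^\eps(a,b)\,q^\eps(a',b')}.
\]
Induction on $|M_0\setminus M|$ gives $p(M)=V(M)p(M_0)$, which proves part~1.\qed

\paragraph{Proof of part 3.} Let $G_0$ be a gap other than the last. Let $T_{G_0}$ exchange, from the right end $b$ of $G_0$ onwards, the two particles that are in contact at $b$. Choose a rational $s>0$ in $G_0$ and $u=1$. These two particles first meet in $[s,1]$ at time $b$, because one of them is the leader of $G_0$. Restricting \eqref{eq:switch} to this pair shows that $T_{G_0}$ preserves $\bbP^y$.

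The map $T_{G_0}$ leaves $\cM$ and the strands unchanged. It reverses the signs of the gaps after $G_0$, up to and including the next special gap, and no other sign. Fix a value of $\cM$ and gaps $G_1<\cdots<G_n$ other than the first. For each $i$, take for $G_0$ the later of $G_{i-1}$ and $G_i^*$, or $G_1^*$ if $i=1$. Then $T_{G_0}$ reverses the sign of $G_i$ and keeps those of $G_1,\ldots,G_{i-1}$. These $n$ sign changes generate the group $\{+,-\}^n$. The conditional law of the $n$ signs is invariant under this group, hence uniform.

Finally, given $y$ and $\cM$, the scenario determines the infinitely many signs. Since $\cM$ takes countably many values, $\pi_K(y,\cdot)$ has no atom.\qed

\appendix
\section{Auxiliary results}

\subsection{The Mecke formula}
For every measurable $F\ge0$ (see \cite[Chapter 4]{LP}),
\[
\bbE\sum_{i_1,\ldots,i_\ell\text{ distinct}}F(\phi_{i_1},\ldots,\phi_{i_\ell},\Phi)=\int\bbE\Big[F\Big(f_1,\ldots,f_\ell,\Phi+\sum_j\delta_{f_j}\Big)\Big]\,\mu^{\otimes\ell}(df_1\cdots df_\ell).
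\]

\subsection{Convergence of conditional distributions}\label{app:mart}
Let $\cF_n\uparrow\cF_\infty$. If the variables $X_n$ are uniformly bounded and converge almost surely to $X$, then $\bbE[X_n\mid\cF_n]\to\bbE[X\mid\cF_\infty]$ almost surely. If $\xi$ takes values in a Polish space, its conditional law given $\cF_n$ converges weakly, almost surely, to its conditional law given $\cF_\infty$. The second statement follows from the first, applied to a countable convergence-determining class of functions.

\subsection{Approximation of local time}\label{app:jacod}
The following is a special case of Jacod \cite[Theorem 1.1]{J}. Let $W$ be a Brownian motion started at any point, with local time $L$ at $0$. Let $h$ be a Borel function with $|h(x,z)|\le\bar h(x)e^{a|z|}$, where $\bar h$ is bounded and integrable. Then, in probability,
\[
n^{-1/2}\sum_{1\le i\le nt}h\big(\sqrt n\,W_{(i-1)/n},\ \sqrt n\,(W_{i/n}-W_{(i-1)/n})\big)\longrightarrow L_t\int_\bbR\bbE[h(x,N)]\,dx,
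\]
where $N$ is standard Gaussian.

\subsection{Stochastic ordering}\label{app:preston}
Let $p$ and $p'$ be probability densities on $\bbR^n$ such that $p(x\wedge x')p'(x\vee x')\ge p(x)p'(x')$ for all $x,x'$. Then there are random vectors $X\le X'$ with densities $p$ and $p'$ (Preston \cite{P}).

\end{document}
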